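\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the isotopism theorem for Dempwolff's rank 2 semifields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dempwolff \cite{De} found three families $\cD_A$, $\cD_B$ and $\cD_{AB}$ of
rank two presemifields of order $q^{2n}$, where $q$ and $n$ are odd. Using the
geometry of linear sets, Lavrauw, Marino, Polverino and Trombetti \cite{LMPT}
showed that $\cD_B$ consists of isotopes of Generalized Twisted Fields, and that
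the other two families were new for $n>3$. We give a short elementary proof of
their theorem. For $\cD_B$ we write down an isotopism. The families $\cD_A$ and
$\cD_{AB}$ are treated together, by applying field automorphisms to the entries
of the spread set.
\end{abstract}

\section{Introduction}

The presemifields $\cD_A$, $\cD_B$ and $\cD_{AB}$, whose definition is recalled
in Section~\ref{sec:demp}, were obtained by Dempwolff \cite{De} from
Dembowski--Ostrom polynomials. They have order $q^{2n}$, where $q$ and $n\geq3$
are odd. Dempwolff asked how they relate to earlier constructions, and Lavrauw,
Marino, Polverino and Trombetti answered with Theorem~\ref{thm:main} below
\cite{LMPT}. Their proof, the only one we are aware of, determines the structure
of a linear set in $PG(3,q^n)$ for each family, with separate cases according to
the value of a norm. It relies on the theory of linear sets of pseudoregulus
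type, on a geometric characterization of Generalized Twisted Fields, and on
Dempwolff's computation of the nuclei.

The proof given here needs none of these. We regard the four entries of a spread
set as functions and consider the space which they span. For the semifields of
Knuth, Dickson and Albert, this space is spanned by two functions together with
one conjugate of each. A single entry of the form $y^{q^r}-ay^{q^{-r}}$ rules
this out, essentially because $\{-r,0,r\}$ is not a subgroup of
$\mathbb Z/n\mathbb Z$. Both $\cD_A$ and $\cD_{AB}$ have such an entry, and so do
their translation duals.

Comparing a space with its Galois conjugates is an established way of telling
rank-metric codes apart. It goes back to Overbeck \cite{Ov}, and was developed by
Giuzzi and Zullo \cite{GZ} and by Neri, Puchinger and Horlemann-Trautmann
\cite{NPH}. From \cite{LMPT} we keep the list of semifields to be compared, and
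three small computations which are carried out again below: the formula for the
translation dual, a bound on the weight of a point, and a change of variables for
$\cD_B$. Also, Lemma~\ref{lem:key} is a relative of a comparison of coefficients
made in \cite[\S4]{LMPT}. Throughout, \emph{known} has the same meaning as in
\cite{LMPT}: it refers to the other constructions available in 2013, of which the
relevant ones are listed in Section~\ref{sec:known}.

\begin{theorem}[\cite{LMPT}]\label{thm:main}
Let $q$ and $n\geq 3$ be odd. Every presemifield $\cD_B$ is isotopic to a
Generalized Twisted Field. If $n>3$, then no presemifield $\cD_A$ or $\cD_{AB}$
is isotopic to a known semifield, or to a semifield obtained from a known one by
any sequence of Knuth operations and translation duals.
\end{theorem}

\section{Spread sets}

Put $K=\F_{q^n}$. Angle brackets denote the span over $K$, and the matrix
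$\left(\begin{smallmatrix}m_0&m_1\\ m_2&m_3\end{smallmatrix}\right)$ is also
written $(m_0,m_1,m_2,m_3)$. By a \emph{spread set} we mean an additive subgroup
$S$ of $M_2(K)$ of order $q^{2n}$ whose nonzero elements are invertible. Once $S$
is identified additively with $K^2$, the rule $v\ast M=vM$ defines a presemifield
whose left nucleus contains $K$. (The nuclei and center of a presemifield are
those of an isotopic semifield.) Every semifield of order $q^{2n}$ with left
nucleus of order $q^n$ arises in this way. We use the following standard facts,
for which see \cite{LaPo} and \cite{MaPo}.

\begin{itemize}
\item[(S1)] Two spread sets $S$ and $S'$ define isotopic presemifields if and
only if $S'=XS^\rho Y$ for some $X,Y\in GL(2,K)$ and $\rho\in\Aut(K)$.
\item[(S2)] The middle and right nuclei are isomorphic to the fields
$\{X\in M_2(K):XS\subseteq S\}$ and $\{X\in M_2(K):SX\subseteq S\}$,
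respectively. If the left nucleus has order $q^n$, then the center is isomorphic
to $\{\lambda\in K:\lambda S\subseteq S\}$.
\item[(S3)] The Knuth operations form an action of $\mathrm{Sym}(3)$ on isotopism
classes, which preserves the order of the center and permutes the orders of the
three nuclei in the natural way. The stabilizer of the left position is generated
by transposition, $S\mapsto\{M^T:M\in S\}$.
\end{itemize}

Each of the four matrix entries is a function $S\to K$. Let $C(S)$ be the
$K$--space spanned by these four functions, that is, the space of restrictions to
$S$ of the linear forms on $M_2(K)$. For a $K$--valued function $f$ and
$\alpha\in\Aut(K)$, we write $f^\alpha$ for $f$ followed by $\alpha$.

\begin{defin}
A spread set $S$ is called
\begin{itemize}
\item \emph{flat} if $\dim C(S)\leq 3$;
\item \emph{monomial} if $C(S)\subseteq\langle f,f^\alpha,g,g^\beta\rangle$ for
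some functions $f,g:S\to K$ and some $\alpha,\beta\in\Aut(K)$;
\item \emph{heavy} if $|S\cap P|>q^{n/2}$ for at least two one-dimensional
$K$--subspaces $P$ of $M_2(K)$.
\end{itemize}
\end{defin}

\begin{lemma}\label{lem:inv}
Each of these three properties is invariant under isotopism and transposition.
\end{lemma}

\begin{proof}
By (S1), it suffices to consider the image of $S$ under a semilinear bijection
$\varphi$ of $M_2(K)$, with companion automorphism $\rho$, say. As $\varphi$
permutes the one-dimensional subspaces, heaviness is preserved. The map
$f\mapsto(f\circ\varphi^{-1})^\rho$ takes linear forms to linear forms, and hence
$C(S)$ onto $C(\varphi(S))$. It is semilinear and bijective, and it commutes with
$f\mapsto f^\alpha$ because $\Aut(K)$ is abelian. So the other two properties are
preserved too.
\end{proof}

The next lemma is an easy part of the classical description of semifields of
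dimension two over two nuclei (cf.\ \cite[\S7]{Kn}).

\begin{lemma}\label{lem:nuc}
If the middle or the right nucleus of $S$ has order at least $q^n$, then $S$ is
monomial.
\end{lemma}

\begin{proof}
After transposing if necessary, we may assume that it is the middle nucleus.
Since $S$ is a vector space over it, its order is $q^n$ or $q^{2n}$. So by (S2)
there is a field $E\subseteq M_2(K)$ of order $q^n$ with $ES\subseteq S$. A
generator of $E^*$ satisfies $Z^{q^n}=Z$, hence is diagonalizable over $K$.
Replacing $S$ by a suitable $XS$, we may assume that $E$ consists of diagonal
matrices. Both diagonal entries are then field isomorphisms $E\to K$, so
$E=\{\diag(x,x^\alpha):x\in K\}$ for some $\alpha\in\Aut(K)$. If $M_1,M_2$ is an
$E$--basis of $S$, then each element of $S$ is uniquely of the form
$\diag(x,x^\alpha)M_1+\diag(y,y^\alpha)M_2$. Therefore
$C(S)\subseteq\langle x,x^\alpha,y,y^\alpha\rangle$.
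\end{proof}

\section{Spread sets of the known rank 2 semifields}\label{sec:known}

We shall need to consider the known semifields of order $q^{2n}$ with center
$\F_q$ and a nucleus of order $q^n$, and only for $q$ odd and $n>3$. After a
Knuth operation that nucleus is the left one, and the semifields in question are
the following. This is the list of \cite[\S3]{LMPT} (see also \cite[\S6]{LaPo}),
with the same labels, to which we add the sporadic example of Penttila and
Williams. The conditions on the constants $\eta,\theta$ and on the exponents are
omitted when we do not use them.

\begin{itemize}
\item \emph{Knuth semifields} $\mathcal K_{17}$, $\mathcal K_{19}$ and
\emph{Generalized Dickson semifields} $\mathcal{GD}$ \cite{Di,Kn}. Their spread
sets consist, respectively, of the matrices
\[
\begin{pmatrix}x&y\\ \eta y^{q^r}&x^{q^r}+\theta y^{q^r}\end{pmatrix},\qquad
\begin{pmatrix}x&y\\ \eta y^{q^{-r}}&x^{q^r}+\theta y\end{pmatrix},\qquad
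\begin{pmatrix}x&y\\ \eta y^{q^t}&x^{q^s}\end{pmatrix},
\]
with $x,y\in K$. Taking $f=x$ and $g=y$ shows that they are \emph{monomial}.

\item \emph{Generalized Twisted Fields of rank 2}, $\mathcal A$ \cite{Al}. These
are defined on $\F_{q^{2n}}$ by
\begin{equation}\label{eq:gtf}
z\star w=zw-\eta z^{q^n}w^{q^t},
\end{equation}
where $\gcd(t,n)=1$ and $\eta\neq z^{1-q^n}w^{1-q^t}$ for all nonzero $z,w$. Fix
a $K$--basis $1,\omega$ of $\F_{q^{2n}}$ and write $w=x+y\omega$. Then
$z\mapsto z\star w$ is a combination of four fixed $K$--linear maps with
coefficients $x,x^{q^t},y,y^{q^t}$. So the spread set is \emph{monomial}.

\item \emph{The symplectic semifields of Thas--Payne}, $\mathcal{TP}$ \cite{TP},
\emph{and of Penttila--Williams} \cite{PW}, \emph{and their translation duals}.
The spread sets of these symplectic semifields lie in a hyperplane of $M_2(K)$
(see \cite{Lu}), so they are \emph{flat}.

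\item \emph{The semifields $\mathcal{JMPT}$ and $\mathcal{EMPT}1$} of
\cite{JMPT} and \cite{EMPT}, with $n$ odd. By \cite[Thm.~2]{JMPT} and
\cite[Prop.~3.2, Remark~3.4]{EMPT}, their spread sets have at least $q+1$ points
of weight $(n+1)/2$, that is, one-dimensional subspaces $P$ with
$|S\cap P|=q^{(n+1)/2}$. So they are \emph{heavy}.

\item \emph{The semifields $\mathcal{EMPT}2$} of \cite{EMPT}. For these $n$ is
\emph{even}.
\end{itemize}

It remains to recall the translation dual. Let $\Tr$ be the trace from $K$ to
$\F_q$, and let $S$ be a spread set which is an $\F_q$--subspace. Its
\emph{translation dual} $S^\perp$ is its orthogonal complement for the
nondegenerate form
\begin{equation}\label{eq:form}
(M,M')\mapsto\Tr(m_0m_3'+m_3m_0'-m_1m_2'-m_2m_1').
\end{equation}
This is again a spread set, and $\perp$ is an involution on isotopism classes
\cite{LuMPT}. It commutes with transposition, since transposition preserves
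\eqref{eq:form}.

For $\F_q$--linear maps $F_1,F_2$ of $K$, put
\[
S(F_1,F_2)=\{(x,y,F_1(y),F_2(x)):x,y\in K\}.
\]
The \emph{adjoint} $\hat F$ of an $\F_q$--linear map $F$ is defined by
$\Tr(F(x)x')=\Tr(x\hat F(x'))$ for all $x,x'\in K$. The adjoint of
$x\mapsto cx^{q^i}$ is $x\mapsto(cx)^{q^{-i}}$. In particular, taking adjoints is
an involution which fixes every $K$--linear map.

\begin{prop}[{cf.\ \cite[\S3]{LMPT}}]\label{prop:dual}
$S(F_1,F_2)^\perp=S(-\hat F_1,-\hat F_2)$.
\end{prop}

\begin{proof}
Both sides have $q^{2n}$ elements, and the value of \eqref{eq:form} on
$(x,y,F_1(y),F_2(x))$ and $(x',y',-\hat F_1(y'),-\hat F_2(x'))$ is
\[
\Tr\bigl(F_2(x)x'-x\hat F_2(x')\bigr)-\Tr\bigl(F_1(y)y'-y\hat F_1(y')\bigr)=0.
\qedhere
\]
\end{proof}

\section{Dempwolff's presemifields}\label{sec:demp}

From now on $q$ and $n\geq3$ are odd, $\xi$ is a nonsquare of $\F_q$, and $N$ is
the norm from $K$ to $\F_q$. For $\gcd(r,n)=1$ and $a,b\in K^*$ with $N(a)\neq1$
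and $N(b)\neq\pm1$, let
\[
A_{a,r}(x)=x^{q^r}-ax^{q^{-r}},\qquad H_{b,r}(x)=x-bx^{q^r},\qquad
B_{b,r}(x)=2H_{b,r}^{-1}(x)-x.
\]
Here $H_{b,r}$ is invertible because $N(b)\neq1$. The presemifields constructed
in \cite[\S4]{De} are those with spread set $S(F_1,\xi F_2)$, where
\begin{itemize}
\item[$\cD_A$:] $F_1=F_2=A_{a,r}$;
\item[$\cD_B$:] $F_1=F_2=B_{b,r}$;
\item[$\cD_{AB}$:] $\{F_1,F_2\}=\{A_{b^2,r},B_{b,-r}\}$.
\end{itemize}

\subsection*{$\cD_A$ and $\cD_{AB}$ presemifields}

We say that a spread set is \emph{of type $A$} if it equals $S(A,G)$, where $G$
is $\F_q$--linear but not $K$--linear, and
\begin{equation}\label{eq:A}
A(y)=cy^\sigma+dy^{\sigma^{-1}}
\end{equation}
for some $c,d\in K^*$ and some generator $\sigma$ of $\mathrm{Gal}(K/\F_q)$.

The maps $A_{a,r}$ and $H_{b,r}$ are not $K$--linear, and hence neither is
$B_{b,r}$. Moreover, interchanging the two columns turns $S(F_1,\xi F_2)$ into
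$S(\xi F_2,F_1)$. So, up to isotopism, every presemifield $\cD_A$ or $\cD_{AB}$
has a spread set of type $A$. We shall use nothing else about these two families.

\begin{lemma}\label{lem:key}
Let $n>3$, let $A$ be as in \eqref{eq:A}, and let $V=\langle y,A(y)\rangle$, a
space of functions of $y\in K$. If $h\in V$ and $h^\alpha\in V$ for some
$\alpha\in\Aut(K)\setminus\{1\}$, then $h=0$.
\end{lemma}

\begin{proof}
The automorphisms of $K$ are linearly independent over $K$. So a linear
combination of them has a well-defined \emph{support}, the set of automorphisms
with nonzero coefficient. The support of a nonzero element of $V$ is one of
\[
\{1\},\qquad\{\sigma,\sigma^{-1}\},\qquad\{1,\sigma,\sigma^{-1}\}.
\]
Suppose that $h\neq0$ has support $T$. Then $h^\alpha$ has support $T\alpha$, and
since the three sets above have different sizes, $T\alpha=T$. Thus $\alpha$ is a
power of $\sigma$, so its order is odd, and hence at least $3$. As $T$ is a union
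of cosets of the group generated by $\alpha$, this group must be
$T=\{1,\sigma,\sigma^{-1}\}$. Then $\sigma^3=1$, whereas $\sigma$ has order
$n>3$.
\end{proof}

\begin{theorem}\label{thm:A}
Let $n>3$ and let $S=S(A,G)$ be a spread set of type $A$. Then:
\begin{itemize}
\item[(i)] $S$ is not flat, not monomial and not heavy;
\item[(ii)] the left nucleus has order $q^n$, the other two nuclei are smaller,
and the center has order $q$;
\item[(iii)] $S^\perp$ is of type $A$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We have $C(S)=\langle x,G(x)\rangle\oplus\langle y,A(y)\rangle$. Neither $G$
nor $A$ is $K$--linear, so $\dim C(S)=4$ and $S$ is not flat.

Suppose that $C(S)\subseteq\langle f,f^\alpha,g,g^\beta\rangle$. Since
$\dim C(S)=4$, these four functions form a basis of $C(S)$; in particular
$\alpha\neq1$ and $\beta\neq1$. Their restrictions to the matrices with $x=0$
span $V=\langle y,A(y)\rangle$. But by Lemma~\ref{lem:key} the restrictions of
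$f$ and $g$ vanish, so $V=0$, which is absurd. Hence $S$ is not monomial.

Next let $M=(x,y,A(y),G(x))$ with $y\neq0$. If $\lambda\in K$ and
$\lambda M\in S$, then $A(\lambda y)=\lambda A(y)$, which can be written as
\[
cy^\sigma\mu^\sigma=dy^{\sigma^{-1}}\mu,\qquad\text{where }
\mu=\lambda-\lambda^{\sigma^{-1}}.
\]
The quotient of two nonzero solutions $\mu$ is fixed by $\sigma$, so there are at
most $q$ solutions $\mu$. Each of them determines $\lambda$ up to adding an
element of $\F_q$. Hence $|S\cap\langle M\rangle|\leq q^2<q^{n/2}$. It follows
that if $P$ is a one-dimensional subspace with $|S\cap P|>q^{n/2}$, then
$S\cap P$ lies in the subgroup of $S$ defined by $y=0$. That subgroup has order
$q^n$, so it cannot contain two trivially intersecting subgroups of order greater
than $q^{n/2}$. Hence $S$ is not heavy.

(ii) By (i) and Lemma~\ref{lem:nuc}, the middle and right nuclei have order less
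than $q^n$. So the semifield is not a field, and its left nucleus, which contains
$K$, equals $K$. If $\lambda S\subseteq S$, then $A(\lambda y)=\lambda A(y)$ for
all $y$, and the coefficient of $y^\sigma$ gives $\lambda^\sigma=\lambda$. Since
$S$ is an $\F_q$--subspace, the center is $\F_q$ by (S2).

(iii) By Proposition~\ref{prop:dual}, $S^\perp=S(-\hat A,-\hat G)$. Here
$\hat A(y)=d^\sigma y^\sigma+c^{\sigma^{-1}}y^{\sigma^{-1}}$, and $\hat G$ is not
$K$--linear because $G$ is not.
\end{proof}

\subsection*{$\cD_B$ presemifields}

\begin{theorem}\label{thm:B}
Let $n\geq3$, and let $t$ be whichever of $r$ and $r+n$ is even. The presemifield
$\cD_B$ with parameters $b,r$ is isotopic to the Generalized Twisted Field
\eqref{eq:gtf} with this $t$ and with $\eta=b$.
\end{theorem}

\begin{proof}
These parameters are admissible in \eqref{eq:gtf}. Indeed $\gcd(t,n)=1$, and the
norm from $\F_{q^{2n}}$ to $\F_q$ takes the value $N(b)^2\neq1$ on $b$ and the
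value $1$ on every $z^{1-q^n}w^{1-q^t}$.

Write $H=H_{b,r}$ and $x^\sigma=x^{q^r}$. Since $B_{b,r}(H(x))=x+bx^\sigma$, the
multiplication of $\cD_B$ satisfies
\[
(u,v)\ast(H(x),H(y))=(u,v)
\begin{pmatrix}x-bx^\sigma&y-by^\sigma\\ y+by^\sigma&\xi(x+bx^\sigma)\end{pmatrix}
=(p_1,p_2),
\]
where
\[
p_1=(ux+vy)-b(ux^\sigma-vy^\sigma),\qquad
p_2=(uy+\xi vx)-b(uy^\sigma-\xi vx^\sigma).
\]
Choose $\omega\in\F_{q^2}$ with $\omega^2=\xi$, so that $\omega^q=-\omega$. As
$n$ is odd and $t$ is even, $\omega^{q^n}=-\omega$ and $\omega^{q^t}=\omega$. In
particular $1,\omega$ is a $K$--basis of $\F_{q^{2n}}$, and
\[
(u+v\omega)\star(y+x\omega)
=(u+v\omega)(y+x\omega)-b(u-v\omega)(y^\sigma+x^\sigma\omega)=p_2+p_1\omega.
\]
So the three additive bijections $(u,v)\mapsto u+v\omega$,
$(H(x),H(y))\mapsto y+x\omega$ and $(p_1,p_2)\mapsto p_2+p_1\omega$ form an
isotopism.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}

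The assertion on $\cD_B$ is Theorem~\ref{thm:B}. Let $n>3$. Let $\cX$ be the set
of isotopism classes of the spread sets of type $A$ and of their transposes, and
let $\cY$ be the union of the Knuth orbits of the classes in $\cX$. The classes of
$\cD_A$ and $\cD_{AB}$ belong to $\cX$.

By Theorem~\ref{thm:A}(ii) and (S3), a class in $\cY$ which is two-dimensional
over its left nucleus lies in $\cX$. By Theorem~\ref{thm:A}(iii), and since
$\perp$ commutes with transposition, $\cX$ is closed under $\perp$. Hence $\cY$
is closed under the Knuth operations, and under the translation dual whenever it
is defined. These operations are invertible, so it is enough to show that $\cY$
contains no known semifield.

Suppose that it does. Every member of $\cY$ has order $q^{2n}$, center $\F_q$ and
a nucleus of order $q^n$. So $\cY$, and therefore $\cX$, contains a semifield
from the list in Section~\ref{sec:known}, with the same $q$ and $n$. As $n$ is
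odd, it is not an $\mathcal{EMPT}2$ semifield. In all other cases this semifield
or its translation dual, which also lies in $\cX$, has a flat, monomial or heavy
spread set. This contradicts Theorem~\ref{thm:A}(i) and Lemma~\ref{lem:inv}.
\qed

\subsection*{Final Remark}

The hypothesis $n>3$ was used twice: $\{1,\sigma,\sigma^{-1}\}$ is not a group,
and $q^2<q^{n/2}$. It cannot be dropped. The case $n=3$ was settled in
\cite{LMPT2}, where the presemifields $\cD_A$ with $N(a)=-1$ are shown to be
isotopic to earlier examples. For a later and more general construction which
takes in semifields of Dempwolff, see K\"olsch \cite[\S5.4]{Ko}.

\end{document}
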